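\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problemA}{Problem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Normal forms and multiplication modulo an ideal]
{The cost of normal forms and of multiplication modulo a polynomial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative algebra of dimension $N$ over an infinite field, generated by a fixed number $n$ of elements. We determine the worst-case number of arithmetic operations needed to multiply in a suitable basis of $A$. It is $N$ up to logarithmic factors when $n=2$, and it has exact order $N^{2-2/n}$ when $n\ge 3$. The main step is a small circuit for the Gr\"obner normal form modulo an arbitrary ideal, over any field. In two variables this circuit is quasi-linear in the size of its dense input, which removes the genericity hypothesis from the normal form bound of van der Hoeven and Larrieu. We also apply it to interpolation at non-generic points of the plane.
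\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $n\ge2$ be fixed, and let $I$ be a proper ideal of $P=k[x_1,\dots,x_n]$. Suppose that $A=P/I$ has finite dimension $N$. A basis of $A$ turns its multiplication into a bilinear map $k^N\times k^N\to k^N$. We write $L(A)$ for the least size of an arithmetic circuit computing this map, over all choices of the basis. The constants in a circuit may depend on $I$. In the language of computer algebra, precomputation on $I$ is allowed.

This paper is about the following problem.

\begin{problemA}
How large can $L(A)$ be in terms of $N$? In particular, can one reduce and multiply in quasi-linear time modulo every ideal of finite colength in two variables?
\end{problemA}

In one variable, fast Euclidean division gives a quasi-linear bound \cite[Chapter~9]{GG}. In two variables the obvious method fails. A reduced Gr\"obner basis in degree $D$ may have $D+1$ elements with about $D^2/2$ terms each, so merely reading it takes on the order of $N^{3/2}$ steps. Van der Hoeven and Larrieu \cite{HL1} overcame this for \emph{vanilla} Gr\"obner bases, which satisfy regularity assumptions expected of generic ideals.

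We first show that no assumption on the ideal is needed. Throughout, implied constants depend only on $n$, and $\log$ stands for $\max\{1,\log_2\}$. Put
\[
\Phi(v)=\begin{cases} v\log^2v\log\log v & \text{if } n=2,\\ v^{2-2/n}&\text{if } n\ge3.\end{cases}
\]
If $n=2$ and $k$ contains primitive $2^j$-th roots of unity for all $j$, as $\mathbb C$ does, we take $\Phi(v)=v\log v$ instead.

\begin{theorem}\label{main}
Let $k$ be any field, $I$ any proper ideal of $P$, and $\prec$ any monomial order.
\begin{enumerate}
\item Let $\Delta$ be a finite initial segment of $\prec$. The normal form modulo $I$ of a polynomial supported on $\Delta$ is computed by a circuit of size $O(\Phi(|\Delta|))$.
\item Suppose that every standard monomial has degree less than $e_i$ in $x_i$, for each $i$. Then multiplication in the basis of standard monomials is computed by a circuit of size $O(\Phi(e_1\cdots e_n))$.
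\end{enumerate}
\end{theorem}

For example, let the order refine total degree. A polynomial of degree $D$ in $\mathbb C[x_1,x_2]$ is then reduced modulo any fixed ideal in $O(D^2\log D)$ operations, the same bound as for multiplying two such polynomials by the fast Fourier transform. For $n\ge3$ the bound is $O(D^{2n-2})$.

The box in part (2) can be much larger than $N$, but this can be repaired by changing the generators of $A$. Together with a parameter count, this solves Problem~A over infinite fields. We collect the conclusions here; they are proved in Corollary~\ref{upper} and Theorem~\ref{lower}.

\begin{theorem}\label{summary}
Consider commutative $k$-algebras $A$ of dimension $N$ generated by $n$ elements.
\begin{enumerate}
\item If $|k|\ge N^2$, then $L(A)=O(\Phi(N))$ for every such $A$. In particular, $L(A)=O(N\log N)$ for every complex algebra with two generators.
\item If $k$ is infinite and $n\ge3$, then the maximum of $L(A)$ is $\Theta(N^{2-2/n})$ as $N\to\infty$.
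\item If $k$ is infinite and $n\ge3$, then the bound $O(D^{2n-2})$ for normal forms in degree $D$ is optimal up to a constant factor.
\end{enumerate}
\end{theorem}

We also prove a quasi-linear bound for interpolation at fixed points of the plane, with no genericity assumption (Theorem~\ref{interpolation}).

The closest earlier work is \cite{HL1}. Van der Hoeven and Larrieu later treated ideals generated by two generic bivariate polynomials without precomputation \cite{HL2}. Quasi-linear multiplication is also known modulo triangular sets in a fixed number of variables \cite{LMS}. For arbitrary ideals, van der Hoeven's division algorithm \cite{vdH} is quasi-linear in the size of the whole division identity, which includes the Gr\"obner basis. Schost and St-Pierre \cite{SS} handle all bivariate lexicographic bases, at a cost that grows with the number of basis elements. Hyun, Melczer, Schost and St-Pierre \cite{HMSS} treat certain primary ideals, with bounds that are not quasi-linear in the worst case. To our knowledge, the exponent in Problem~A had not been determined for any $n\ge2$.

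Our circuit rests on the fact that the normal form commutes with multiplication by monomials up to an error near the boundary of the staircase. Exploiting such a near-commutation is the idea behind displacement rank \cite{KKM}, and working through dyadic scales with truncated precomputed data is a feature of \cite{HL1}. What we add is an exact identity, valid for every ideal, that halves the thickness of the boundary layer.

In Theorem~\ref{summary}(1) the basis consists of monomials in new generators, and the field must not be too small. We leave open whether these restrictions are needed.

\begin{question}
Does the bound $N^{2-2/n}$ hold, up to logarithmic factors, in the standard monomial basis of every ideal of colength $N$, over every field?
\end{question}

Section~\ref{prelim} fixes notation and recalls how to apply matrices with Toeplitz blocks. In Section~\ref{normal} we prove the identity and deduce Theorem~\ref{main}. Section~\ref{algebras} contains the choice of generators and the lower bounds. Interpolation is treated in Section~\ref{points}.

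\section{Preliminaries}\label{prelim}

A \emph{circuit} is a sequence of gates. Each gate adds, subtracts or multiplies two operands, and an operand is an input, an earlier gate, or a constant from $k$. Each output is zero, an input, or a gate. The \emph{size} is the number of gates.

We identify monomials with their exponents in $\N^n$, and $\le$ is the coordinatewise order. For $S\subseteq\N^n$, let $k^S\subseteq P$ be the span of the monomials in $S$, and let $\pi_S\colon P\to k^S$ be the coordinate projection. For a linear map $T\colon P\to P$, we write $T(b,c)$ for the coefficient of $x^b$ in $Tx^c$.

Given $I$ and $\prec$, let $E$ be the set of standard monomials, that is, those which are not leading monomials of elements of $I$. Let $H\colon P\to P$ be the normal form. Put $\M(u)=u\log u\log\log u$.

\begin{remark}\label{facts}
We use three standard results.
\begin{enumerate}
\item The map $H$ is the projection onto $k^E$ with kernel $I$, and $Hx^a$ involves only monomials $\preceq x^a$. The set $E$ is closed downwards for $\le$ \cite[Chapter~2]{CLO}.
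\item Univariate polynomials of degree less than $u$ over any ring are multiplied by a circuit of size $O(\M(u))$ \cite{CK}. If $k$ has primitive $2^j$-th roots of unity for all $j$, the fast Fourier transform gives $O(u\log u)$ \cite[Chapter~8]{GG}.
\item Kronecker substitution reduces a product of polynomials supported on a box with $u$ points to a univariate product of degree $O(u)$ \cite[Chapter~8]{GG}.
\end{enumerate}
\end{remark}

\begin{definition}
For a vector $q$ of positive integers, put $[q]=\prod_i\{0,\dots,q_i-1\}$. A \emph{$q$-cell} is a set $a+[q]$, where $a\in\N^n$ and $q_i$ divides $a_i$ for all $i$. A linear map $T$ is \emph{$q$-Toeplitz} if, for every pair of $q$-cells $Q,Q'$, the entry $T(b,c)$ with $b\in Q$ and $c\in Q'$ depends only on $b-c$.
\end{definition}

\begin{lemma}\label{toeplitz}
Let $T$ be $q$-Toeplitz, let $u=q_1\cdots q_n$, and let $S$ meet at most $m$ of the $q$-cells. Then $\pi_ST\pi_S$ is computed by a circuit of size $O(m^2\M(u))$. If $k$ has primitive $2^j$-th roots of unity for all $j$, the size can be taken to be $O(m^2u+mu\log u)$.
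\end{lemma}

\begin{proof}
By setting some inputs to zero and discarding some outputs, we may assume that $S$ is a union of $m$ cells. Applying one of the $m^2$ blocks amounts to multiplying a polynomial supported on $[q]$ by a fixed polynomial supported on $[2q]$, and reading off some coefficients. This gives the first bound.

For the second, use one Kronecker substitution and one Fourier transform of length $O(u)$ for all blocks. The transforms of the fixed polynomials are constants. We transform each of the $m$ input pieces once, form the $m^2$ pointwise products, add them by rows, and apply $m$ inverse transforms.
\end{proof}

\section{A general identity and circuits for normal forms}\label{normal}

In this section we reduce the computation of $H$ to that of its compression to thinner and thinner layers around the boundary of $E$.

Fix $q$. For $c\in\N^n$, let $c^-$ and $c^+$ be the least and the greatest point of the $q$-cell containing $c$. Define linear maps $U=U_q$ and $V=V_q$ on $P$ by
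\begin{align*}
Ux^c&=x^{c-c^-}H(x^{c^-}),\\
\text{coefficient of $x^b$ in }Vf&=\text{coefficient of $x^{b^+}$ in }H(x^{b^+-b}f).
\end{align*}
Since $b^+-b$ lies in the finite set $[q]$, each $Vf$ is a polynomial. The entries of these maps are
\begin{equation}\label{entries}
U(b,c)=H(b-c+c^-,\,c^-),\qquad V(b,c)=H(b^+,\,c-b+b^+),
\end{equation}
where the first is zero if $b-c+c^-\notin\N^n$. Hence both maps are $q$-Toeplitz. Define the \emph{interior} and the \emph{boundary layer} of $E$ by
\[
E_q^\circ=\{e\in\N^n\mid e+[q]\subseteq E\},\qquad \partial_q=(E+[q])\setminus E_q^\circ .
\]
The layer $\partial_q$ grows with $q$. When $q=(1,\dots,1)$ it is empty, and $U_q=H$.

\begin{theorem}\label{identity}
Let $\pi=\pi_{\partial_q}$. For $f\in P$, put $g=\pi H\pi Uf$. Then
\[
Hf=g+V(f-g).
\]
\end{theorem}

\begin{proof}
We have $Uf\equiv f\pmod I$, and $Uf$ is supported on $E+[q]$. Write $Uf=\pi Uf+h$ with $h$ supported on $E_q^\circ$. Then $Hh=h$ and $\pi h=0$, so
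\[
\pi Hf=\pi HUf=g.
\]
Since $Hf$ is supported on $E$, it follows that $Hf-g$ is supported on $E_q^\circ$.

Next, $V$ vanishes on $I$ because $I$ is an ideal, so $Vf=VHf$. Moreover, $V$ fixes every monomial $x^e$ with $e\in E^\circ_q$. Indeed, for any $b$ the point $e+b^+-b$ lies in $E$, so its monomial is its own normal form. By \eqref{entries}, $V(b,e)$ is then $1$ if $b=e$ and $0$ otherwise. Therefore
\[
V(f-g)=V(Hf-g)=Hf-g.\qedhere
\]
\end{proof}

Now let $d=(d_1,\dots,d_n)$, where each $d_i\ge2$ is a power of two. Put $v=d_1\cdots d_n$ and $2^J=\max_i d_i$. For $0\le j\le J$, set
\[
q(j)=\bigl(\max\{1,d_i/2^j\}\bigr)_{i},\qquad G_j=\prod_i\min\{d_i,2^j\}.
\]
The box $[d]$ is the union of $G_j$ of the $q(j)$-cells. We have $2^j\le G_j\le 2^{jn}$, and the $G_j$ increase strictly.

\begin{lemma}\label{count}
For $1\le j\le J$, at most $5nG_j^{1-1/n}$ of the $q(j)$-cells in $[d]$ meet $\partial_{q(j-1)}$.
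\end{lemma}

\begin{proof}
Write $q=q(j)$ and $q'=q(j-1)$. Call an index $i$ \emph{active} if $d_i\ge2^j$; at least one index is active. For active $i$ we have $q_i'=2q_i$, and $[d]$ is $2^j$ cells wide in direction $i$. For the other indices, $q_i'=q_i=1$. Let $w_i=q_i$ for active $i$ and $w_i=0$ otherwise. Every point of $[q]$ is $\le w$, and every point of $[q']$ is $\le 2w$.

The set $\widetilde E=E-\N^n\subseteq\Z^n$ is closed downwards and meets $\N^n$ in $E$. Suppose that the cell $a+[q]$ contains a point $c\in\partial_{q'}$. Then $c-\gamma\in E$ and $c+\gamma'\notin E$ for some $\gamma,\gamma'\in[q']$. Hence
\[
a-2w\in\widetilde E\qquad\text{and}\qquad a+3w\notin\widetilde E.
\]
Along a line $a_0+\Z w$, the points of $\widetilde E$ precede all the others. So at most five points $a$ on the line satisfy both conditions.

It remains to count the lines through least points of cells in $[d]$. Subtracting $w$ repeatedly from such a point, we reach another one with some active coordinate equal to zero. There are at most $nG_j/2^j$ points of the latter kind, and $2^j\ge G_j^{1/n}$.
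\end{proof}

\begin{proposition}\label{circuit}
Let $\Delta\subseteq[d]$, and suppose that $U_{q(j)}$ maps $k^\Delta$ into itself for $1\le j\le J$. Then the restriction of $H$ to $k^\Delta$ is computed by a circuit of size $O(\Phi(v))$.
\end{proposition}

\begin{proof}
The case $j=J$ of the hypothesis says that $H$ preserves $k^\Delta$. Put $S_0=\Delta$ and $S_j=\Delta\cap\partial_{q(j)}$ for $j\ge1$, so that
\[
S_0\supseteq S_1\supseteq\dots\supseteq S_J=\emptyset.
\]
Write $\pi_j=\pi_{S_j}$ and $H_j=\pi_jH\pi_j$. We have $H_J=0$, and we must compute $H_0$.

Let $1\le j\le J$ and $f\in k^{S_{j-1}}$, and apply Theorem~\ref{identity} with $q=q(j)$. Both $U$ and $H$ preserve $k^\Delta$, and on this space $\pi$ agrees with $\pi_j$. Thus $g\in k^{S_j}$, and
\begin{equation}\label{recursion}
g=H_j(\pi_{j-1}U\pi_{j-1})f,\qquad H_{j-1}f=g+(\pi_{j-1}V\pi_{j-1})(f-g).
\end{equation}
So a circuit for $H_{j-1}$ is obtained from a single copy of a circuit for $H_j$, two maps as in Lemma~\ref{toeplitz}, and at most $2|S_{j-1}|$ additions and subtractions.

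Let $m_j$ be the number of $q(j)$-cells that meet $S_{j-1}$. Then $m_j\le5nG_j^{1-1/n}$. For $j\ge2$ this is Lemma~\ref{count}, and for $j=1$ it holds because $m_1\le G_1\le2^n$. Each cell has $u_j=v/G_j$ points. The total size is therefore at most a constant times
\[
\sum_{j=1}^J G_j^{2-2/n}\M(u_j)=v^{2-2/n}\sum_{j=1}^J\frac{\M(u_j)}{u_j^{2-2/n}}.
\]
If $n\ge3$, the last sum is bounded, since $2-2/n\ge4/3$ and the $u_j$ are distinct powers of two. If $n=2$, each term on the left is at most $\M(v)$, and $J\le\log v$.

Finally, let $n=2$ and assume that the roots of unity are available. By the second bound of Lemma~\ref{toeplitz}, step $j$ costs
\[
O(m_j^2u_j+m_ju_j\log u_j)=O\bigl(v+2^{-j/2}\,v\log v\bigr).
\]
These costs add up to $O(v\log v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Every monomial of $U_qx^c$ is $\preceq x^c$, so each $U_q$ preserves $k^\Delta$. By Proposition~\ref{circuit}, it suffices to place $\Delta$ in a box with $O(|\Delta|)$ points.

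We may assume that $\Delta$ is nonempty. Let $x_i^{r_i}$ be the highest power of $x_i$ in $\Delta$, and let $d_i$ be the power of two with $r_i+1<d_i\le2(r_i+1)$. Then $\Delta\subseteq[d]$. Let $\mu$ be the largest of the monomials $x_i^{r_i}$. If $a_i\le r_i/n$ for all $i$, then $(x^a)^n\preceq\prod_i x_i^{r_i}\preceq\mu^n$, so $x^a\preceq\mu$ and $a\in\Delta$. Hence
\[
|\Delta|\ge\prod_i\bigl(\lfloor r_i/n\rfloor+1\bigr)\ge\prod_i\frac{r_i+1}{n}\ge\frac{v}{(2n)^n}.
\]

(2) We may assume that the $e_i$ are powers of two. Take $d_i=2e_i$ and $\Delta=[d]$. For $j\ge1$, the image of $U_{q(j)}$ is supported on $E+[q(j)]\subseteq[d]$, so Proposition~\ref{circuit} applies. The product of two elements of $k^E$ lies in $k^{[d]}$, and by Remark~\ref{facts} it is computed within the required bound. It remains to apply $H$.
\end{proof}

\begin{remark}
The precomputation is explicit. By \eqref{entries}, the blocks in \eqref{recursion} consist of coefficients of the normal forms of monomials in $[2d]$.

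The proof of part (2) uses only that $E$ is closed downwards and gives a basis of $P/I$. It therefore applies to border bases as well.
\end{remark}

\section{Multiplication in finite algebras}\label{algebras}

Theorem~\ref{main}(2) gives the bound that we want when the staircase fills a fixed proportion of a box. We show that this can always be arranged, and then that the resulting bound is sharp.

\subsection{Choosing the generators}

The next statement is modelled on a theorem of Shustin \cite[Proposition~3]{Shustin}. He proved that a scheme of length $N$ in the complex plane, general in its isomorphism class, imposes independent conditions in degree $O(\sqrt N)$. The proof below is different, and it applies in all dimensions and characteristics.

\begin{proposition}\label{generators}
Let $A$ be a commutative $k$-algebra of dimension $N\ge1$ generated by $n$ elements, and assume $|k|\ge N^2$. There are generators $y_1,\dots,y_n$ and a positive integer $s\le(n!N)^{1/n}$ such that each $y_i^{2s}$ is a polynomial in $y_1,\dots,y_n$ of total degree less than $2s$.
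\end{proposition}

\begin{proof}
For a generating $n$-tuple $y$, let $A_j$ be the span of the monomials in $y$ of degree at most $j$, and put
\[
\wt(y)=\sum_{j\ge0}(N-\dim A_j).
\]
The $A_j$ increase strictly until they reach $A$, so $\wt(y)\le N(N-1)/2$. If the monomials $y^a$ with $a\in S$ form a basis, then at least $N-\dim A_j$ of them have degree greater than $j$. Hence $\sum_{a\in S}|a|\ge\wt(y)$, with equality for a basis chosen degree by degree.

Choose $y$ with $\wt(y)$ minimal. The graded algebra $\bar A=\bigoplus_jA_j/A_{j-1}$ is generated by the classes $\bar y_i$ in degree one, and $\wt(\bar y)=\wt(y)$. Let $s$ be the least degree of a nonzero form $F\in P$ with $F(\bar y)=0$. The monomials in $\bar y$ of degree less than $s$ are independent, so $1\le s\le N$ and
\[
s^n/n!\le\binom{s+n-1}{n}\le N.
\]
It suffices to show that $\bar y_i^{2s}=0$ for every $i$. Suppose that $\bar y_i^{2s}\ne0$.

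Since $|k|>s$, there is $c\in k^n$ with $F(c)\ne0$. Put $\bar z_l=\bar y_l+c_l\bar y_i^2$, and let $W_j$ be the span of the monomials in $\bar z$ of degree at most $j$. As $\bar z^a$ equals $\bar y^a$ plus terms of higher degree, $W_j$ surjects onto $\bar A/\bar A_{>j}$. Thus $\bar z$ generates $\bar A$, and $\dim W_j\ge\dim A_j$ for all $j$. For $j=s$ the surjection has a nonzero kernel. Indeed, $F(\bar z)\in W_s$ has no components in degrees at most $s$, while its component of degree $2s$ is $F(c)\bar y_i^{2s}\neq0$. Therefore $\wt(\bar z)<\wt(y)$, and $\bar A$ has a basis $\{\bar z^a\}_{a\in S}$ with
\[
\sigma:=\sum_{a\in S}|a|<\wt(y).
\]

We lift this basis to $A$. The algebra $\mathcal R=\bigoplus_jA_jt^j\subseteq A[t]$ satisfies $\mathcal R/t\mathcal R=\bar A$. It is free over $k[t]$ with basis $t^{|b|}y^b$, where $\{y^b\}$ is a basis of $A$ chosen degree by degree. The elements $Y_l=ty_l+c_lt^2y_i^2$ of $\mathcal R$ reduce to $\bar z_l$ modulo $t$. Let $\delta(t)$ be the determinant of $\{Y^a\}_{a\in S}$ in the given basis of $\mathcal R$. Then $\delta(0)\ne0$ and $\deg\delta\le2\sigma<N(N-1)$, so $\delta(\tau)\ne0$ for some nonzero $\tau\in k$.

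Put $z_l=\tau y_l+c_l\tau^2y_i^2\in A$. The monomials $z^a$ with $a\in S$ form a basis of $A$. Hence $z$ generates $A$ and $\wt(z)\le\sigma<\wt(y)$, a contradiction.
\end{proof}

\begin{corollary}\label{upper}
Under the same hypotheses, $L(A)=O(\Phi(N))$.
\end{corollary}

\begin{proof}
Present $A$ as $P/I$ using the generators of Proposition~\ref{generators}, and take an order that refines total degree. Each $x_i^{2s}$ is a leading monomial of $I$. Theorem~\ref{main}(2) therefore applies with $e_i=2s$, and $(2s)^n\le2^nn!N$.
\end{proof}

\begin{example}
Let $I=(x_1x_2,x_1^m,x_2^m)\subseteq\mathbb C[x_1,x_2]$. Here $N=2m-1$, but for every monomial order the smallest box containing the staircase has $m^2$ points. After the change of generators, a box with at most $8N$ points suffices.
\end{example}

\begin{remark}
The proof of Proposition~\ref{generators} is an algorithm. Starting from any generators, it lowers $\wt(y)$ fewer than $N^2$ times. Each step needs only linear algebra and a search for $c$ and $\tau$ among $N^{O(1)}$ candidates. So the basis and the circuit of Corollary~\ref{upper} can be found from a multiplication table and a generating tuple in $N^{O(1)}$ field operations.
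\end{remark}

\subsection{Lower bounds}

We combine Iarrobino's large families of ideals \cite{Iarrobino} with the classical method of counting the constants in a circuit (see \cite{BCS}).

\begin{theorem}\label{lower}
Let $k$ be infinite and $n\ge3$. There is $\kappa>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item For every $D\ge1$ and every order that refines total degree, there is an ideal whose normal form in degrees at most $D$ requires circuits of size at least $\kappa D^{2n-2}$.
\item For every sufficiently large $N$, there is a commutative algebra $A$ of dimension $N$, generated by $n$ elements, with $L(A)\ge\kappa N^{2-2/n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following observation. If $k^M$ is covered by the images of finitely many rational maps $k^r\dashrightarrow k^M$, then $r\ge M$. Otherwise the coordinates of each map would be algebraically dependent, and $k^M$ would be a finite union of hypersurfaces, which is impossible over an infinite field.

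Split the $\binom{D+n-1}{n-1}$ monomials of degree $D$ into $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_{p'}$, where $|p-p'|\le1$ and every $\alpha_i$ is larger than every $\beta_j$. Then $M=pp'$ has order $D^{2n-2}$. For a matrix $\lambda\in k^{p\times p'}$, put
\[
I_\lambda=\Bigl(\alpha_i-\sum_j\lambda_{ij}\beta_j\Bigm|1\le i\le p\Bigr)+(x_1,\dots,x_n)^{D+1}.
\]
The standard monomials of $I_\lambda$ are the $\beta_j$ and the monomials of degree less than $D$.

A circuit of size at most $\ell$ has at most $2\ell$ constants. If we replace them by indeterminates $\xi$, only finitely many \emph{shapes} of circuits remain, for given numbers of inputs and outputs.

(1) Suppose that every $I_\lambda$ has a normal form circuit of size at most $\ell$. On input $\alpha_i$ it returns the $i$-th row of $\lambda$. For each shape, $\lambda$ is thus a polynomial function of $\xi$. The observation gives $2\ell\ge M$.

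(2) Take the largest $D$ with $\binom{D+n}{n}\le N$, so that $M$ has order $N^{2-2/n}$. Let $A_\lambda=P/I_\lambda\times k^h$, with $h\ge0$ chosen to make the dimension $N$. This algebra is a quotient of $P$, by the Chinese remainder theorem applied to $I_\lambda$ and $h$ distinct nonzero points of $k^n$.

Suppose that $L(A_\lambda)\le\ell$ for all $\lambda$. Fix an optimal basis and circuit for $A_\lambda$, and let $\eta_1,\dots,\eta_n\in k^N$ be the coordinate vectors of the elements $(x_i,0)$. Repeated use of the circuit, with a fixed bracketing, evaluates each monomial of degree $D$ at $\eta$. The coordinates of the result are polynomials in $\xi$ and $\eta$ that depend only on the shape. The vectors $\beta_j(\eta)$ are linearly independent, and
\[
\alpha_i(\eta)=\sum_j\lambda_{ij}\beta_j(\eta).
\]
By Cramer's rule, $\lambda$ is the value at $(\xi,\eta)$ of one of finitely many rational maps, indexed by the shape and the choice of a minor. Hence $2\ell+nN\ge M$. Since $2-2/n>1$, the term $nN$ is negligible for large $N$.
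\end{proof}

Corollary~\ref{upper} and Theorem~\ref{lower} together prove Theorem~\ref{summary}.

\section{Interpolation in the plane}\label{points}

In this section $n=2$, and we fix an order that refines total degree. Let $Z\subseteq k^2$ be finite and let $\varphi\colon Z\to k$. All polynomials that interpolate $\varphi$ have the same normal form $R_Z(\varphi)$ modulo the ideal of $Z$. It is an interpolant of least total degree.

With precomputation, quasi-linear interpolation is known for generic points \cite{HLe1,NRS}, and quasi-linear evaluation is known for arbitrary points \cite{HLe2}. Theorem~\ref{main} gives interpolation assuming only that the problem is solvable.

\begin{theorem}\label{interpolation}
Suppose that every function on $Z$ is interpolated by a polynomial of degree less than $D$ in each variable. Then $R_Z$ is computed by a circuit of size $O(\Phi(D^2)\log D)$.
\end{theorem}

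\begin{proof}
Call $Z$ \emph{$D$-free} if it satisfies the hypothesis. In that case $R_Z(\varphi)$ has total degree less than $2D$. We may assume that $D$ is a power of two. Let $C(D)$ be the least size that suffices for all $D$-free sets. A $1$-free set has at most one point, so $C(1)=0$.

Let $D\ge2$. Choose $S\subseteq[(D,D)]$ such that the matrix $(z^a)_{z\in Z,\,a\in S}$ is square and invertible. For $\epsilon\in\{0,1\}^2$, let $S_\epsilon$ be the part of $S$ in the cell $\epsilon D/2+[(D/2,D/2)]$. Laplace expansion along these four groups of columns gives a partition $Z=\bigsqcup_\epsilon Z_\epsilon$ for which each matrix $(z^a)_{z\in Z_\epsilon,\,a\in S_\epsilon}$ is square and invertible. This matrix is a diagonal matrix times $(z^{a-\epsilon D/2})$, so the latter is invertible too. Hence each $Z_\epsilon$ is $D/2$-free.

Fix polynomials $\chi_\epsilon$, of degree less than $D$ in each variable, that interpolate the indicator functions of the $Z_\epsilon$ on $Z$. Then
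\[
f=\sum_\epsilon\chi_\epsilon\,R_{Z_\epsilon}(\varphi|_{Z_\epsilon})
\]
interpolates $\varphi$ and has total degree less than $3D$. Its normal form is $R_Z(\varphi)$. By Remark~\ref{facts} and Theorem~\ref{main}(1),
\[
C(D)\le4C(D/2)+O(\Phi(D^2)).
\]
Since $\Phi(v)/v$ is nondecreasing, the bound follows.
\end{proof}

\begin{corollary}
Let $Z\subseteq\mathbb C^2$ consist of $N=\binom{D+1}{2}$ points that lie on no curve of degree less than $D$. Then the inverse of the Vandermonde matrix $(z^a)_{z\in Z,\,|a|<D}$ is applied to a vector by a circuit of size $O(N\log^2N)$.
\end{corollary}

\begin{proof}
Each function on $Z$ has a unique interpolant of total degree less than $D$, and this interpolant is $R_Z(\varphi)$.
\end{proof}

\end{document}
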